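# A short proof of Lewis's comparison theorem for the local cohomology of a parameter ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J\subseteq I$ be ideals of a regular ring $R$, with $J$ generated by a regular sequence of length at least two. Lewis proved, for $i\le 4$ and under suitable hypotheses, that $H^i_I(J)$ has finitely many associated primes if and only if $H^{i-1}_I(R/J)$ does. We derive the full theorem from one Mayer–Vietoris sequence. The argument needs only that $R$ is Cohen–Macaulay and that $J$ has height at least two, in place of regularity and the regular sequence. We also give short proofs of the three other theorems in Lewis's introduction, and examples showing that the hypotheses on $R/J$ cannot be dropped.

## 1. Introduction

All rings are commutative and Noetherian. A ring $R$ is *LC-finite* if $\operatorname{Ass}H^i_I(R)$ is finite for every ideal $I$ and every $i$. A normal ring is *locally almost factorial* if its local rings have torsion class groups. Equivalently, every height-one prime of each local ring has a principal symbolic power.

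The following is the main theorem of Lewis's paper [Le, Theorem 4.2].

**Theorem 1 (Lewis).** *Let $R$ be an LC-finite regular ring, let $J$ be an ideal generated by a regular sequence of length $j\ge2$, and put $S=R/J$. Let $I\supseteq J$ be an ideal.*

(i) *$\operatorname{Ass}H^i_I(J)$ and $\operatorname{Ass}H^{i-1}_I(S)$ are finite for $i\le2$.*

(ii) *If the irreducible components of $\operatorname{Spec}S$ are disjoint, then $\operatorname{Ass}H^3_I(J)$ is finite if and only if $\operatorname{Ass}H^2_I(S)$ is finite.*

(iii) *If $S$ is normal and locally almost factorial, then $\operatorname{Ass}H^4_I(J)$ is finite if and only if $\operatorname{Ass}H^3_I(S)$ is finite.*

### Previous proofs

Lewis's proof has four stages.

1. She generalizes an isomorphism of Hellus [He, Theorem 3]. An induction, with a choice of parameters and a Mayer–Vietoris sequence at each step, enlarges $I$ without changing the two modules being compared. This reduces the problem to $\operatorname{depth}_I R=i-1$.
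2. Using ideal transforms, she proves $H^k_{(y)\cap I_0}(-)\cong H^k_{I_0}(-)_y$ for $k\ge2$.
3. She separates cases according to $\operatorname{depth}_I S$ and passes to a finite affine cover. On each chart, stage 2 shows that $H^{i-1}_I(R)\to H^{i-1}_I(S)$ is zero.
4. For (i), she proves a separate theorem on $H^2_I(J)$, using a finiteness theorem of Brodmann and Lashgari Faghani.

The only later treatment I know is Hanyu's [Ha, §3]. It quotes stages 1, 2 and 4 and follows Lewis in stage 3. Hanyu then extends the comparison, in degree $i=\operatorname{depth}_I R+1$, to larger values of $\operatorname{depth}_I S$, assuming that a suitable quotient of $S$ is normal and locally almost factorial [Ha, Theorem 4.3].

### What is new

We prove the following statement directly, for every ideal $I\supseteq J$.

**Theorem 2.** *Let $R$ be Cohen–Macaulay, let $J\subseteq I$ be ideals with $\operatorname{ht}J\ge j\ge2$, and put $S=R/J$. The natural map $H^n_I(R)\to H^n_I(S)$ is zero in each of these cases:*

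(a) *$n<j$;*

(b) *$n=j$, and the irreducible components of $\operatorname{Spec}S$ are disjoint;*

(c) *$n=j+1$, and $S$ is normal and locally almost factorial.*

The idea is to discard the components of $V(I)$ of codimension greater than $n$. No class in $H^n_I(R)$ is lost. What remains is locally cut out by one equation in $\operatorname{Spec}S$, so it supports no local cohomology of $S$ in degree $n\ge2$.

This replaces all four stages above. The proof uses no Hellus isomorphism, induction, choice of parameters, ideal transform or finite cover, and it quotes no finiteness theorem. It is complete in Section 2. Sections 3 and 4 are supplements.

The goal of showing that the map is zero comes from [Le, Lemma 4.4]. Sorting minimal primes by height and applying Mayer–Vietoris is a familiar device. Hellus uses it, together with almost factoriality, in [He, Lemma 3 and Theorem 5], where the cut is made at $\operatorname{ht}I$. Here the cut is made at the cohomological degree $n$, whatever the height of $I$, and the result is then compared with $S$. This is why no preliminary reduction is needed.

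## 2. The proof

An empty intersection of ideals is the unit ideal, which has height $\infty$. We use three textbook facts [BS, Chapters 1–6].

- **(F1)** $H^k_I$ depends only on $\sqrt I$ and commutes with localization. On modules over an $R$-algebra $S$ it agrees with $H^k_{IS}$. It vanishes if $I$ is generated by fewer than $k$ elements.
- **(F2)** $H^k_I(R)=0$ for $k<\operatorname{depth}_I R$. If $R$ is Cohen–Macaulay, then $\operatorname{depth}_I R=\operatorname{ht}I$.
- **(F3)** The Mayer–Vietoris sequence
$$H^n_{\mathfrak a}(R)\oplus H^n_{\mathfrak b}(R)\longrightarrow H^n_{\mathfrak a\cap\mathfrak b}(R)\longrightarrow H^{n+1}_{\mathfrak a+\mathfrak b}(R)$$
is exact. Up to sign, the components of its first arrow are the natural maps.

### Proof of Theorem 2

In case (a), $H^n_I(R)=0$ by (F2). So assume (b) or (c). In particular $n\ge2$.

Write $\sqrt I=\mathfrak a\cap\mathfrak b$, where $\mathfrak a$ is the intersection of the minimal primes of $I$ of height at most $n$, and $\mathfrak b$ is the intersection of the others. The inclusion $I\subseteq\mathfrak a$ gives a commutative square
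$$
\begin{array}{ccc}
H^n_{\mathfrak a}(R)&\longrightarrow&H^n_I(R)\\
\downarrow&&\downarrow\\
H^n_{\mathfrak a}(S)&\longrightarrow&H^n_I(S).
\end{array}
$$
It suffices to show that the top arrow is surjective and the bottom left module is zero.

*Step 1: the top arrow is surjective.* We have $\operatorname{ht}\mathfrak b\ge n+1$. A prime containing $\mathfrak a+\mathfrak b$ contains a minimal prime $\mathfrak q$ of $I$ of height at least $n+1$. It also contains a different minimal prime of $I$, so it contains $\mathfrak q$ strictly. Hence $\operatorname{ht}(\mathfrak a+\mathfrak b)\ge n+2$. By (F2),
$$H^n_{\mathfrak b}(R)=H^{n+1}_{\mathfrak a+\mathfrak b}(R)=0,$$
and (F3) gives surjectivity.

*Step 2: $H^n_{\mathfrak a}(S)=0$.* Let $A$ be the localization of $S$ at a prime, and let $\mathfrak p$ be a minimal prime of $\mathfrak a$. Since $J\subseteq\mathfrak p$ and $\operatorname{ht}J\ge j$, we have $\operatorname{ht}(\mathfrak p/J)\le n-j$. So $\mathfrak pA$ is one of the following:

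- the unit ideal;
- a minimal prime, which is $\sqrt{(0)}$ because $A$ has only one minimal prime in both (b) and (c);
- in case (c) only, a height-one prime, which has a principal symbolic power.

Thus each $\mathfrak pA$ is the radical of a principal ideal. Multiplying the generators shows that $\mathfrak aA$ has the same radical as a principal ideal. Since $n\ge2$, (F1) gives $H^n_{\mathfrak a}(A)=0$. This holds for every $A$, so $H^n_{\mathfrak a}(S)=0$. ∎

### Proof of Theorem 1

Theorem 2 applies with $n=i-1$ in all three parts. For $i\le2$ use (a). For $i=3$ use (a) or (b). For $i=4$ use (a), (b) or (c), noting that a normal ring has disjoint irreducible components.

The long exact sequence of $0\to J\to R\to S\to0$ therefore gives an exact sequence
$$0\longrightarrow H^{i-1}_I(S)\longrightarrow H^i_I(J)\longrightarrow H^i_I(R).$$
Consequently
$$\operatorname{Ass}H^{i-1}_I(S)\ \subseteq\ \operatorname{Ass}H^i_I(J)\ \subseteq\ \operatorname{Ass}H^{i-1}_I(S)\cup\operatorname{Ass}H^i_I(R).$$
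Since $\operatorname{Ass}H^i_I(R)$ is finite, this proves (ii) and (iii).

It also reduces (i) to the well-known finiteness of $\operatorname{Ass}H^0_I(M)$ and $\operatorname{Ass}H^1_I(M)$ for a finitely generated module $M$. We include the argument. The first set is finite because $H^0_I(M)\subseteq M$. For the second, replace $M$ by $M/H^0_I(M)$, which does not change $H^1_I(M)$. Then $H^0_I(M)=0$, so some $x\in I$ is a nonzerodivisor on $M$. The kernel of $x$ on $H^1_I(M)$ is the finitely generated module $H^0_I(M/xM)$. Every associated prime of $H^1_I(M)$ contains $x$, and so is associated to this kernel. ∎

**Remark.** The proof gives the conclusions of Theorem 1 for any Cohen–Macaulay ring $R$ and any ideal $J$ of height at least two, provided the single set $\operatorname{Ass}H^i_I(R)$ is finite. If $\operatorname{ht}J=j$, the equivalence holds for all $i\le j+1$ under the hypothesis of (ii), and for all $i\le j+2$ under that of (iii).

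## 3. Lewis's other theorems

The introduction of [Le] states three more theorems. None was needed above, but each also has a short proof.

We use one elementary fact. If two ideals have the same radical in $R_{\mathfrak p}$, then they have the same radical in $R_f$ for some $f\notin\mathfrak p$. This holds because their radicals are finitely generated.

**Theorem 3** ([Le, Theorem 2.1]). *If $R$ is normal and locally almost factorial, then $\operatorname{Ass}H^2_I(J)$ is finite for all ideals $I$ and $J$.*

*Proof.* Write $\sqrt I=\mathfrak a\cap\mathfrak b$ as before, making the cut at $n=1$. Normality gives $\operatorname{depth}_{\mathfrak b}R\ge2$, so $H^1_{\mathfrak b}(R)=0$. Choose a nonzerodivisor $x\in\mathfrak b$. The kernel of $x$ on $H^2_{\mathfrak b}(R)$ is $H^1_{\mathfrak b}(R/xR)$, so these two modules have the same associated primes. By the finiteness for $H^1$ proved above, both outer modules in the exact sequence
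$$0\to H^1_{\mathfrak b}(R/J)\to H^2_{\mathfrak b}(J)\to H^2_{\mathfrak b}(R)$$
have finitely many associated primes. Hence so does $H^2_{\mathfrak b}(J)$.

As in Step 2, $\mathfrak a$ is locally principal up to radical. So finitely many charts $\operatorname{Spec}R_f$ cover $\operatorname{Spec}R$, on each of which $I$ has the same radical as $y\mathfrak b$ for some $y\in R$. Let $b_1,\dots,b_r$ generate $\mathfrak b$. In degrees at least $1$, the Čech complex on $yb_1,\dots,yb_r$ is the localization at $y$ of the Čech complex on $b_1,\dots,b_r$. Thus $H^2_I(J)_f\cong H^2_{\mathfrak b}(J)_{fy}$, which has finitely many associated primes. ∎

**Theorem 4** ([Le, Corollary 4.1], generalizing [He, Theorem 3]). *For every ideal $I$ of a ring $R$ and every integer $n$, there is an ideal $L\supseteq I$ of height at least $n$ such that $H^k_L(-)\to H^k_I(-)$ is surjective for $k=n$ and bijective for $k>n$.*

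Lewis's two assertions in degree $i$ are the cases $n=i-1$ and $n=i$.

*Proof.* The ideal $I$ itself has the stated surjectivity and bijectivity properties. Choose $L\supseteq I$ maximal with these properties. Suppose that $L$ has a minimal prime $\mathfrak p$ of height $h<n$. Up to radical, $LR_{\mathfrak p}$ is generated by $h$ elements. The same then holds for $LR_y$ for some $y\notin\mathfrak p$. Thus $H^k_L(M_y)=0$ for all modules $M$ and all $k\ge n$. The standard exact sequence [BS, 8.1.2]
$$H^{k-1}_L(M_y)\to H^k_{L+(y)}(M)\to H^k_L(M)\to H^k_L(M_y)$$
shows that $L+(y)$ also has the two properties. This contradicts maximality. ∎

**Theorem 5** ([Le, Theorem 5.2]). *Let $R$ and $S=R/J$ be regular of prime characteristic, let $\mathcal M$ be an $F$-finite $F_R$-module, and let $I$ be an ideal. For every $n$, the cokernel $Q^n$ of $H^n_I(\mathcal M)\to H^n_I(\mathcal M/J\mathcal M)$ is an $F$-finite $F_S$-module, and $\operatorname{Ass}H^n_I(J\mathcal M)$ is finite.*

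*Proof.* Like Lewis, we use Lyubeznik's basic results [Ly, §1 and 2.8–2.12]. The $F$-finite $F$-modules form an abelian category, with the usual kernels and cokernels, and each has finitely many associated primes. The Čech complex of such a module is a complex in this category. Base change along a homomorphism of regular rings is a functor between the corresponding categories.

Let $C^\bullet$ be the Čech complex of $\mathcal M$ on generators of $I$, and let $Z^n\subseteq C^n$ be the cocycles. Every coboundary of $S\otimes_R C^\bullet$ lifts to a coboundary of $C^\bullet$. Therefore $Q^n$ is the middle cohomology of
$$S\otimes_R Z^n\to S\otimes_R C^n\to S\otimes_R C^{n+1}.$$
This is the base change of a complex of $F$-finite $F_R$-modules, so $Q^n$ is an $F$-finite $F_S$-module. The last assertion follows from the exact sequence $0\to Q^{n-1}\to H^n_I(J\mathcal M)\to H^n_I(\mathcal M)$. ∎

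## 4. The hypotheses on $S$ cannot be dropped

In both examples, $R$ is LC-finite by [HS] or [BBLSZ], and $J$ is generated by two coprime polynomials, which form a regular sequence.

**Disjointness in (ii).** Let $K$ be a field of positive characteristic, and put
$$f=sx^2v^2-(s+t)xyuv+ty^2u^2,\qquad B=K[s,t,x,y,u,v]/(f).$$
Katzman [Ka] proved that $\operatorname{Ass}H^2_{(u,v)}(B)$ is infinite. Take
$$R=K[s,t,x,y,u,v,w],\qquad J=(f,wu),\qquad I=(u,v).$$
The functor $H^2_I$ is right exact, and $u$ acts surjectively on $H=H^2_I(R)$. Hence
$$H^2_I(S)=H/(f,wu)H=H/(f,w)H=H^2_{(u,v)}(B)$$
has infinitely many associated primes. But $H^3_I(J)=0$, since $I$ has two generators.

**Almost factoriality in (iii).** Take
$$R=\mathbb Z[s,t,u,v,w,x,y,z],\qquad J=(ux+vy+wz,\ sx+ty),\qquad I=(x,y,z).$$
After inverting any one of $x$, $y$ and $ut-vs$, the two equations can be solved for two of the variables. So $S$ is regular outside $V(x,y,wz,ut-vs)$, which has codimension two in $\operatorname{Spec}S$. Since $S$ is Cohen–Macaulay, it is normal by Serre's criterion.

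Setting $s=t=0$ shows that $B=\mathbb Z[u,v,w,x,y,z]/(ux+vy+wz)$ is a retract of $S$. So $H^3_{(x,y,z)}(B)$ embeds in $H^3_I(S)$. Singh [Si] proved that the former has nonzero $p$-torsion for every prime integer $p$. Thus each $p$ lies in an associated prime of $H^3_I(S)$, and $\operatorname{Ass}H^3_I(S)$ is infinite. But $H^4_I(J)=0$, since $I$ has three generators.

These examples concern the "only if" directions. They do not settle Lewis's Question 3, which asks whether the "if" direction holds with no extra hypothesis on $S$.

## References

[BBLSZ] B. Bhatt, M. Blickle, G. Lyubeznik, A. K. Singh and W. Zhang, *Local cohomology modules of a smooth $\mathbb Z$-algebra have finitely many associated primes*, Invent. Math. 197 (2014), 509–519.

[BS] M. P. Brodmann and R. Y. Sharp, *Local Cohomology: An Algebraic Introduction with Geometric Applications*, Cambridge University Press, 1998.

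[Ha] R. Hanyu, *Finiteness of the set of associated primes for local cohomology modules of ideals via properties of almost factorial rings*, arXiv:2506.17586 (2025).

[He] M. Hellus, *On the set of associated primes of a local cohomology module*, J. Algebra 237 (2001), 406–419; arXiv:math/0607075.

[HS] C. Huneke and R. Y. Sharp, *Bass numbers of local cohomology modules*, Trans. Amer. Math. Soc. 339 (1993), 765–779.

[Ka] M. Katzman, *An example of an infinite set of associated primes of a local cohomology module*, J. Algebra 252 (2002), 161–166.

[Le] M. A. Lewis, *The local cohomology of a parameter ideal with respect to an arbitrary ideal*, arXiv:1907.12873 (2019).

[Ly] G. Lyubeznik, *$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$*, J. Reine Angew. Math. 491 (1997), 65–130.

[Si] A. K. Singh, *$p$-torsion elements in local cohomology modules*, Math. Res. Lett. 7 (2000), 165–176.
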